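\documentclass[nobibnotes,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ob}{{\cal O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Envelope scans in QED pair production at the LHC
with one or two tagged protons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single tagged proton suffices to measure the masses of a
pair-produced particle and of its invisible decay product, without a model of
the production. For $N$ exactly measured events, the envelope of the
event-by-event kinematic bounds converges as $N^{-1}$ with one tag and as
$N^{-2}$ with two. We prove that neither exponent can be improved, that a
threshold scan is limited to $N^{-2/3}$, and that for scalar pairs any fit to
the two usual endpoint variables is limited to $N^{-1}$. A gain over the
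threshold scan persists with finite widths, resolution and background.
$W$ pairs serve as an application.
\end{abstract}

\maketitle

\section{Introduction}

We study how well roman pot detectors can measure the mass $m$ of a heavy
particle produced in pairs by two photons at the LHC. Each parent decays into
a massless lepton and an invisible particle of mass $m_\chi$, as a $W$ boson
or a slepton does.

Boonekamp, Cammin, Peschanski and Royon \cite{bcpr} proposed to read $m$ from
the threshold in the missing mass $M$ of the two protons. For the $W$ they
found a precision of 0.3 GeV with 300 fb$^{-1}$. Harland-Lang, Kom, Sakurai
and Stirling \cite{hkss} improved the method by using the leptons. Each event
allows a region of the mass plane, and they fit the joint distribution of the
largest allowed values $(m^{\max},m_\chi^{\max})$. The pseudo-mass of
\cite{opal} and the vertex variables of \cite{xiang} are closely related. It
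is also known that the true masses lie at a tip of the intersection of the
allowed regions \cite{cheng,hkst}, and that the boundaries of these regions
accumulate there \cite{kim}. We borrow both ideas. In exclusive production,
all these methods require both protons, and we know of no result on their
rate of convergence.

We go further in two ways. First, we derive a sum rule which determines both
masses from {\it one} proton. Second, we find the optimal rate of convergence
with one and with two protons, and attain it with explicit estimators. The
Table summarises the outcome. All results are analytic.

\begin{table}[h]
\begin{tabular}{lccc}
\hline
Method & Tags & Exact momenta & Relative smearing $\eps$\\
\hline
Threshold scan \cite{bcpr} & 2 & at best $N^{-2/3}$ &
  at best $\eps^{1/4}N^{-1/2}$\\
Fit to $(m^{\max},m_\chi^{\max})$ \cite{hkss}, scalars & 2 &
  at best $N^{-1}$ & not studied\\
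Envelope scan & 1 & $N^{-1}$, optimal & $\eps^{1/2}N^{-1/2}$\\
Envelope scan & 2 & $N^{-2}$, optimal & $\eps^{3/4}N^{-1/2}$\\
\hline
\end{tabular}
\caption{Scaling of the mass uncertainty. The last column refers to a
likelihood fit and is derived from the Fisher information.}
\end{table}

Section II contains the kinematics, and Section III our assumptions on
acceptance and resolution. Section IV defines the scans, proves the entries of
the Table and treats the $W$ boson. We write $F\lesssim G$ when $F/G$ is
bounded by a constant independent of $N$ and of the small parameters.

\section{Theoretical formulation of tagged pair kinematics}

Let $p^\pm=p^0\pm p^z$. For now we neglect the widths and the transverse
momenta of the photons. The pair then has ${\bf P}_T=0$ and
$P^\pm=2E_{\rm beam}\,\xi_{1,2}$, where $\xi_{1,2}$ are the fractional
momentum losses of the protons, and $M^2=P^+P^-$. Put $\Delta=m^2-m_\chi^2$.
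The lepton energy in the rest frame of its parent is $E=\Delta/2m$. If $u_i$
are the four-velocities of the parents, the lepton and pair momenta are
\be
\ell_i=E\,k_i,\qquad P=m\,U,\qquad U=u_1+u_2,\qquad
u_i^2=u_i\cdot k_i=1,\quad k_i^2=0,\quad {\bf U}_T=0 .
\ee
The {\it shape} $\omega=(u_1,u_2,k_1,k_2)$ ranges over an eight-dimensional
manifold which does not depend on the masses. Dynamics and acceptance enter
only through its density $f$. With $n$ tagged protons one observes
\be
\Ob=(k_1,k_2,U^+)\quad(n=1),\qquad \Ob=(k_1,k_2,U^+,U^-)\quad(n=2),
\ee
up to the two unknown scale factors $E$ and $m$. Without a tag $m$ drops out,
so it cannot be measured without a model for $f$.

\subsection{Two tagged protons}

In the pair rest frame the parents have velocities $\pm\beta\hat{\bf u}$, and
$M=2\gamma m$. Let ${\bf r}_i$ be the direction of lepton $i$ in the rest
frame of its parent. Write ${\bf r}_{1,2}=c\,{\bf e}_B\pm s\,{\bf e}_A$, with
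${\bf e}_A,{\bf e}_B$ orthonormal, $s,c\ge0$ and $s^2+c^2=1$. Let $(A,B,z)$ be
the components of $\hat{\bf u}$ along ${\bf e}_A$, ${\bf e}_B$ and their
normal, and set
\be
a=\beta A,\qquad b=\beta z,\qquad \rho^2=a^2+b^2,\qquad Q=(s+a)^2+c^2b^2 .
\ee
Boosting the leptons to the pair frame gives their energies and invariant
mass:
\be
E_{1,2}=\gamma E\,(1+sa\pm\beta cB),\qquad
K\equiv E_1E_2-\tfrac14m_{\ell\ell}^2=E^2c^2,\qquad
m_{\ell\ell}^2=4\gamma^2E^2Q .
\label{boost}
\ee
The middle relation holds because the two boosts are opposite, so that
$E_1E_2+\vec\ell_1\cdot\vec\ell_2=E^2(1+{\bf r}_1\cdot{\bf r}_2)$. The last
follows from the first two and $A^2+B^2+z^2=1$.

For a trial value $\Delta'$ define the measurable quantity
\be
F(\Delta')=\frac1{4K}\left[\Delta'^2-
\frac{\big(2MK-(E_1+E_2)\Delta'\big)^2}{m_{\ell\ell}^2}\right].
\ee
This parabola bounds the allowed region of \cite{hkss}. Inserting
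(\ref{boost}) and $\Delta'=\Delta(1+t)$, we find
\be
\frac{F(\Delta')}{m^2}=1+g+\sigma t-\frac{1-\rho^2}{Q}\,t^2,\qquad
g=\frac{s^2b^2}{Q}\ge0,\qquad \sigma=\frac{2(sa+\rho^2)}{Q}.
\label{parab}
\ee
We call $g$ the {\it gap} and $\sigma$ the {\it slope} of the event.

The variables of \cite{hkss} are the maxima of $F$ and of $F-\Delta'$. Put
$(X,Y)=s\,(a,b)/\rho$, so that $Q=(X+\rho)^2+(1-\rho^2)Y^2$. Completing the
square in (\ref{parab}) gives
\be
(m^{\max})^2=\frac{m^2}{1-\rho^2},\qquad
(m_\chi^{\max})^2=m_\chi^2+E^2Y^2+\frac{[EX-(m-E)\rho]^2}{1-\rho^2}.
\label{maxima}
\ee
For comparison, the threshold variable is $M^2/4=m^2/(1-\beta^2)$, and
$\rho\le\beta$.

\subsection{One tagged proton}

Now only $P^+$ is known. Put
${\bf q}_i={\bf u}_{iT}-(u_i^+/k_i^+)\,{\bf k}_{iT}$. Then
$2u_i\cdot k_i=(k_i^+/u_i^+)(1+{\bf q}_i^2)$, so the condition
$u_i\cdot k_i=1$ is solved by
\be
u_i^+=\tfrac12k_i^+(1+{\bf q}_i^2),\qquad
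{\bf u}_{iT}={\bf q}_i+\tfrac12{\bf k}_{iT}(1+{\bf q}_i^2),\qquad
{\bf q}_i\in\mathbb R^2 .
\label{q}
\ee
Choose a transverse unit vector ${\bf e}$ and a real number $\tau$ such that
the measurable quantities
\be
L_i={\bf e}\cdot\vec\ell_{iT}+\tau\ell_i^+\equiv E\,\alpha_i
\ee
are both positive. By (\ref{q}),
\be
{\bf e}\cdot{\bf u}_{iT}+\tau u_i^+=
\frac12\Big(\alpha_i-\frac1{\alpha_i}\Big)+
\frac{\alpha_i}2\Big|{\bf q}_i+\frac{\bf e}{\alpha_i}\Big|^2 .
\label{square}
\ee
Summed over $i$, the left-hand side is $\tau U^+=\tau P^+/m$. Multiply the sum
by $2/[E(L_1+L_2)]$ and introduce $v=1/E^2$ and $w=2/(mE)$. This yields the sum
rule
\be
\boxed{\;w\,\frac{\tau P^+}{L_1+L_2}+\frac1{L_1L_2}=v\,(1+g)\;},\qquad
g=\frac{\sum_i\alpha_i\,|{\bf q}_i+{\bf e}/\alpha_i|^2}{\alpha_1+\alpha_2}\ge0 .
\label{sumrule}
\ee
Each choice of $({\bf e},\tau)$ thus gives a measurable straight line lying
above the true point of the $(w,v)$ plane. Its slope, in relative units, is
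$\sigma=w\tau P^+/[v(L_1+L_2)]$. The choice $\tau=0$ gives the contransverse
mass bound on $E$ \cite{tovey}. The tagged proton supplies lines of either
sign of slope, and these fix $w$ as well.

\subsection{Events on the kinematic boundary}

The information on the masses is concentrated near events with $g=0$. We
single out two types of them, which we call {\it fold events}.
\begin{itemize}
\item For $n=2$, they have $z=0$ and $0<s<1$, so that $\sigma=2a/(s+a)$.
Type $+$ has $a>s$, hence $\sigma>1$. Type $-$ has $-s<a<0$, hence $\sigma<0$.
\item For $n=1$, they have ${\bf q}_i=-{\bf e}/\alpha_i$ for some
$({\bf e},\tau)$ with $\tau\ne0$. The type is the sign of $\tau$, which is
that of $\sigma$.
\end{itemize}
Both types exist for $n=1$. Take ${\bf e}=(0,1)$, any $\alpha>0$,
${\bf q}_i=-{\bf e}/\alpha$, $k_1^+=k_2^+=k^+$ and
${\bf k}_{1,2\,T}=(\pm p,\,2\alpha/(1+\alpha^2))$. Then (\ref{q}) gives
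${\bf U}_T=0$, and $\alpha_1=\alpha_2=\alpha$ for
$\tau k^+=\alpha(\alpha^2-1)/(1+\alpha^2)$. The type is the sign of
$\alpha-1$, while $p$ and $k^+$ remain free.

We shall use the Morse lemma with parameters \cite{horm}. A smooth function
with a non-degenerate minimum equals its minimum value plus $|z|^2$ in
suitable local coordinates $z$, which depend smoothly on any parameters.

\medskip\noindent{\bf Lemma.} {\it Let $d=3-n$. Near a fold event there are
smooth coordinates $(\Ob',z)$, $z\in\mathbb R^d$, for the shape and $(\Ob',x)$
for the observables, such that $x=|z|^2$. No distant shape has nearby
observables. The gap is a smooth positive multiple of $x$ (for $n=1$, with a
smooth choice of ${\bf e},\tau$). At the fold event, the gradient of $x$ with
respect to the trial masses is a non-zero multiple of $(\sigma,-1)$, in the
variables $(\ln\Delta,\ln m^2)$ for $n=2$ and $(\ln w,\ln v)$ for $n=1$.}

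\medskip\noindent{\it Proof.} Let $n=2$. The leptons are neither parallel nor
antiparallel in the pair frame, since $Q>0$ and $K>0$. By (\ref{boost}), $\Ob$
is then smoothly equivalent to the pair rapidity, $\beta$, $s$, $A$, $B$ and
the spatial orientation of the lepton pair. These data and $z$ fix the shape.
Take $x=1-A^2-B^2=z^2$, and let $\Ob'$ consist of $\arg(A+iB)$ and the other
variables. Then $g=s^2\beta^2x/Q$.

Let $n=1$ and $\Ob'=(k_1,k_2)$. At fixed $\Ob'$, the equation ${\bf U}_T=0$
defines a smooth surface in $({\bf q}_1,{\bf q}_2)$ near the fold event.
Indeed, suppose that ${\bf e}'\cdot{\bf U}_T$ is stationary there. Then
${\bf e}'+({\bf e}'\cdot{\bf k}_{iT}){\bf q}_i=0$. This forces
${\bf e}'=\lambda{\bf e}$ with $\lambda\tau k_i^+=0$, hence ${\bf e}'=0$.

By (\ref{square}), $\tau U^+$ has a non-degenerate minimum on this surface.
The Morse lemma gives $x\equiv{\rm sign}(\tau)\,[U^+-U_0(\Ob')]=|z|^2$. The
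Lagrange multipliers of the minimum define $({\bf e},\tau)$ as smooth functions
of $\Ob'$. With this choice (\ref{square}) gives
\be
\sum_i\alpha_i|{\bf q}_i+{\bf e}/\alpha_i|^2=2|\tau|\,x
\ee
on the whole surface. This identifies the gap and excludes distant shapes.

In both cases $1+g$, evaluated at trial masses, is the ratio of the measured
bound to the trial value of $m^2$ or $v$. This gives the gradient. For $n=1$
the variation of $({\bf e},\tau)$ does not contribute, because $g$ is minimal
in these variables at a fold event. \hfill$\Box$

\section{Experimental context}

\subsection{Roman pot acceptance and cuts}

The scan of \cite{bcpr} relies on stations at 420 m from the interaction
point. The existing ones are near 220 m \cite{pps} and cover roughly
$0.02<\xi<0.15$ \cite{hkrt}. At 14 TeV a double tag then requires $M>280$ GeV,
well above the $W$ pair threshold. A single tag only requires
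$P^+>280$ GeV, which a light pair satisfies if it is boosted.

The envelope scans need only the following property of the accepted events.

\smallskip\noindent{\bf (A)} {\it The density $f$ is continuous and positive
at one fold event of each type.}\smallskip

For scalars, the decays are isotropic and the Born cross section has no zeros.
So (A) holds as soon as such events lie inside the cuts.

To bound the performance of earlier methods we use two further properties.

\smallskip\noindent{\bf (B)} {\it The velocity $\beta$ has density
$\beta^2\phi(\beta^2)^2$, where $\phi$ is Lipschitz and vanishes beyond some
$\beta_{\max}<1$.}

\noindent{\bf (C)} {\it The two decays are isotropic and independent.}
\smallskip

Property (B) expresses the $S$-wave threshold of two-photon production.
Property (C) describes the slepton pairs of \cite{hkss} before lepton cuts.

\subsection{Resolutions, widths and backgrounds}

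In Section IV\,C we replace $\Ob$ by $\Psi(\omega,\eps\zeta)$, where $\Psi$ is
smooth and $\Psi(\omega,0)=\Ob$. The random vector $\zeta$ has a fixed law,
independent of $\omega$. Its components describe the detector errors, the
residual transverse momentum of the pair and the Breit--Wigner fluctuations of
the parent masses. Their common relative size is $\eps$.

Fluctuations with $|\eps\zeta|$ above a small fixed number are counted as
background. Near the two fold events of (A), we assume that the background
density and its mass derivatives are bounded uniformly in $\eps$, and that $f$
depends smoothly on the masses. The support of $f$ is compact, since $\xi<1$.

\section{Envelope scan methods}

\subsection{Explanation of the two-tag and one-tag scans}

Consider independent events $j=1,\dots,N$. With two tags we take the top of the
lower envelope of the parabolas:
\be
\hat m^2=\max_{\Delta'}\,\min_jF_j(\Delta'),\qquad
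\hat m_\chi^2=\max_{\Delta'}\,\min_j\,[F_j(\Delta')-\Delta'] .
\ee
The endpoints of the variables of \cite{hkss} correspond to the opposite order
of $\max$ and $\min$. Since $F_j(\Delta)\ge m^2$, every sample satisfies
\be
m\le\hat m\le\min_jm_j^{\max}\le\min_jM_j/2,\qquad
m_\chi\le\hat m_\chi\le\min_jm_{\chi,j}^{\max}.
\ee
With one tag we take the top of the lower envelope of the lines
(\ref{sumrule}):
\be
\hat v=\max_{w'}\,\min_j\,\inf_{{\bf e},\tau}
\left[w'\frac{\tau P^+}{L_1+L_2}+\frac1{L_1L_2}\right]_j,\qquad
\hat m=\frac{2\sqrt{\hat v}}{\hat w},\qquad
\hat m_\chi^2=\hat m^2-\frac4{\hat w}.
\ee
Here $\hat w$ is a maximiser, and a sample without one counts as a failure.
Each scan maximises a concave function of one variable. Neither needs the
photon flux, the gap survival probability or the spin of the parent.

\medskip\noindent{\bf Result 1.} {\it Assume (A), exact momenta and no
background. There are $\kappa,\delta_0>0$ such that, for all $N$ and
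$0<\delta<\delta_0$,
\be
{\rm Prob}\Big(|\hat m^2-m^2|+|\hat m_\chi^2-m_\chi^2|>\delta\,m^2\Big)
\le2\exp\big(-\kappa N\delta^{(3-n)/2}\big).
\ee
The errors are thus of order $N^{-1}$ with one tag and $N^{-2}$ with two.}

\medskip\noindent{\it Proof.} Fix small neighbourhoods of the two fold events.
By the Lemma, $g\le\delta$ holds in a ball $|z|^2\le{\rm const}\cdot\delta$.
By (A), an event falls in a given neighbourhood with $g\le\delta$ with
probability at least $\kappa\delta^{d/2}$. Except with probability
$2\exp(-\kappa N\delta^{d/2})$, the sample therefore contains such an event of
each type.

For $n=2$, use (\ref{parab}) with the event of type $-$ when $t\ge0$, and with
the event of type $+$ when $t\le0$. Their slopes satisfy $\sigma<0$ and
$\sigma>1\ge\Delta/m^2$ respectively. In both cases
$F\le m^2(1+\delta)$ and $F-\Delta'\le m_\chi^2+\delta m^2$. So both errors
are at most $\delta m^2$.

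For $n=1$, the envelope is at least $v$ at $w'=w$, by (\ref{sumrule}). It lies
below the two lines $v\,[1+\delta+\sigma_\pm(w'/w-1)]$, where
$\pm\sigma_\pm\ge\sigma_0$ for a fixed $\sigma_0>0$. Hence the maximum is
attained, $v\le\hat v\le v(1+\delta)$, and
$|\hat w/w-1|\le\delta/\sigma_0$. The masses are smooth functions of $(w,v)$,
and rescaling $\delta$ completes the proof. \hfill$\Box$

\medskip
For two tags, (C) makes the constants explicit. Then $z$ is uniform on
$[-1,1]$, $\arg(A+iB)$ is uniform, and $s$ has density $2s$, all
independently. To leading order, $g\le\delta$ means
$|z|\le\sqrt\delta\,(s+a)/(\beta s)$. Integrate over $0<s<a$ for type $+$ and
over $0<-a<s<1$ for type $-$. By Fatou's lemma the two probabilities are at
least $(\lambda_\pm-o(1))\sqrt\delta$, where
\be
\lambda_+=\Big\langle\frac{3\beta}4\Big\rangle,\qquad
\lambda_-=\Big\langle\frac1{2\beta}-\frac2\pi+\frac\beta4\Big\rangle .
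\ee
As $N\to\infty$, the probability that either squared mass is off by more than
$Tm^2/N^2$ is thus at most $e^{-\lambda_+\sqrt T}+e^{-\lambda_-\sqrt T}$.

For example, at $\beta=0.6$ the asymptotic 95\% bound on $\hat m^2/m^2-1$ is
$93/N^2$. By (\ref{maxima}), one event has $(m^{\max})^2\le m^2(1+\delta)$ with
probability $\simeq\delta/2\beta^2$. The 95\% quantile for the endpoint of
$m^{\max}$ is therefore $2.2/N$. At $N=400$ the two expressions differ by a
factor of nine.

\subsection{Optimality, and limits of threshold and endpoint fits}

We say that a set of observables is {\it limited to} $N^{-p}$ if there are two
mass points, at a relative distance of order $N^{-p}$, with the following
property. Every estimator built from these observables misses by at least half
that distance, with probability at least $1/4$, at one of the two points. The
estimator may use full knowledge of $f$, so template and likelihood fits are
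included.

\medskip\noindent{\bf Result 2.} {\it For exact momenta:
\begin{enumerate}
\item[(a)] The full two-tag event is limited to $N^{-2}$, for every Lipschitz
$f$ of compact support.
\item[(b)] The full one-tag event is limited to $N^{-1}$, for every smooth $f$
supported near the two fold events. No method valid under (A) can therefore
have a better rate.
\item[(c)] Under (B) and (C), the pair $(m^{\max},m_\chi^{\max})$ is limited to
$N^{-1}$.
\item[(d)] Under (B), the missing mass is limited to $N^{-2/3}$.
\end{enumerate}}

\noindent{\it Proof.} We use Le Cam's two-point argument \cite{tsyb}. Let $D$
be the total variation distance between the one-event laws at two mass points,
and $h^2=\int(\sqrt p-\sqrt{p'})^2$ their squared Hellinger distance. If
$D\le1/(2N)$ or $h^2\le1/(4N)$, the $N$-event laws differ by at most $1/2$ in
total variation. The stated property follows.

Let the masses change by a relative amount $\delta$. We keep $f$ fixed, since a
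smooth mass dependence only adds $O(\delta)$ to $D$ and $O(\delta^2)$ to $h^2$.
The change then acts on $\Ob$ as a rescaling, generated by a smooth vector
field $V$.

(a) We show that $D\lesssim\sqrt\delta$. Let $\Phi$ be the map
$\omega\mapsto\Ob$, and ${\bf u}=\gamma\beta\hat{\bf u}$. We have
$d^2{\bf r}_i=d^3{\bf k}_i\,\delta(u_i\cdot k_i-1)/k_i^0$. Up to a smooth
non-vanishing factor, the Jacobian of $\Phi$ is therefore that of
${\bf u}\mapsto(\gamma,u_1\cdot k_1,u_2\cdot k_2)$ at fixed $k_i$ in the pair
frame. The latter is $\pm J/\gamma$, where
\be
J={\bf u}\cdot({\bf k}_1\times{\bf k}_2)
={\bf u}\cdot({\bf r}_1\times{\bf r}_2),\qquad |J|=2\gamma\beta sc\,|z| .
\ee
The function $1/(\beta sc)$ is integrable. So, within the support of $f$, the
set $|J|\le\eta$ has volume $\lesssim\eta$, and
$\int_{|J|>\eta}J^{-2}\lesssim1/\eta$.

With a smooth cut-off in $J/\eta$, split $f=f_1+f_2$, where $f_1$ is supported
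in $|J|\le2\eta$ and $f_2$ in $|J|\ge\eta$. The first part contributes
$\lesssim\eta$ to $D$. On the second, lift $V$ to $W=(d\Phi)^{-1}V$. Then
$|{\rm div}(f_2W)|\lesssim J^{-2}$. For any smooth function $T$ of $\Ob$ with
$|T|\le1$,
\be
\Big|\int f_2\,(VT)\circ\Phi\Big|=
\Big|\int(T\circ\Phi)\,{\rm div}(f_2W)\Big|\lesssim1/\eta .
\ee
Integrating along the rescaling gives $D\lesssim\eta+\delta/\eta$. Take
$\eta=\sqrt\delta$. Further cuts on the measured momenta only change the
constant.

(b) In the coordinates of the Lemma, $\Ob$ has density
$\frac12\int_0^{2\pi}f(\Ob',\sqrt x\,e^{i\varphi})\,d\varphi$ for $x>0$, and
zero for $x<0$. This function has bounded variation, so $D\lesssim\delta$.

(c) Under (C), $(X,Y)$ is uniform in the unit disc and independent of $\rho$.
Under (B), the density of $\rho^2$ is proportional to
$\int\phi(\rho^2+y^2)^2dy$, which is Lipschitz. By (\ref{maxima}), the law of
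$m^{\max}$ therefore moves by $\lesssim\delta$.

Now fix $m^{\max}$. The change of masses shifts $\rho$ by
$\lesssim\delta/\rho$. By (\ref{maxima}),
$(m_\chi^{\max})^2=m_\chi^2+|{\bf p}|^2$, where ${\bf p}$ is uniform in an
ellipse. Its centre and axes are Lipschitz in $(m,E,\rho)$, so its deformation
contributes $\lesssim\delta/\rho$ to the distance between the conditional laws.

The density of $|{\bf p}|^2$ is proportional to the fraction of the circle of
radius $|{\bf p}|$ lying inside the ellipse. Every ray from the origin meets
the ellipse in an interval, so this fraction has total variation at most 2.
The shift of $m_\chi^2$ thus contributes $\lesssim\delta$. Since
$\langle1/\rho\rangle$ is finite, $D\lesssim\delta$.

(d) Under (B), $y=\ln(M/2m)\ge0$ has density $\sqrt y\,\psi(y)^2$, where $\psi$
is Lipschitz with compact support. Treating $y<2\delta$ and $y>2\delta$
separately gives
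$h^2\lesssim\delta^{3/2}+\delta^2\int_\delta^\infty y^{-3/2}dy
\lesssim\delta^{3/2}$. \hfill$\Box$

\medskip
By (a) and (b), both exponents of Result 1 are optimal. By (c), compressing each
event into its two maxima loses a full power of $N$, however the fit is done.
A single tag already gives the best rate that this compression allows with
two. Part (c) does not cover the vertex variables of \cite{xiang}, but they are
subject to (a). Linear-programming estimators and rates faster than $N^{-1/2}$
are familiar in non-regular statistics \cite{smith}. What is specific here is
the kinematics which produces them.

\subsection{Finite resolution}

The bare envelope can be spoiled by one mismeasured event. With smearing and
background, one should fit the distribution of events across the kinematic
boundary instead. The large-$N$ covariance of a likelihood fit is $(NI)^{-1}$,
where $I$ is the Fisher information per event.

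\medskip\noindent{\bf Result 3.} {\it Under (A) and the assumptions of Section
III\,B, the smallest eigenvalue of the Fisher matrix for $(\ln m,\ln E)$
satisfies, as $\eps\to0$,
\be
I\gtrsim\eps^{-1}\quad(n=1),\qquad I\gtrsim\eps^{-3/2}\quad(n=2).
\ee
Under (B), if $\ln M$ is smeared by $\eps$ times an independent variable of
finite Fisher information, the missing mass alone has $I\lesssim\eps^{-1/2}$
for $\ln m$.}

\medskip\noindent{\it Proof.} Fix a direction in the mass plane and let
$\partial$ be the derivative along it. The two fold events have different
slopes. By the Lemma, $\partial x\ne0$ at one of them at least. Consider the
statistic $T=G(\Ob')H(x/\eps)$, computed from the measured event with fixed
reference masses. Here $G\ge0$ is a smooth bump around that fold event, on
which $\partial x$ keeps its sign, and $H$ is smooth with compact support. By
the Cauchy--Schwarz inequality, the information in this direction is at least
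$(\partial\langle T\rangle)^2/\langle T^2\rangle$.

For small $\eps\zeta$ we may use the measured $\Ob'$ and $z$ as coordinates for
the shape. By the Morse lemma, the measured $x$ takes the form
$|z|^2+x_0(\Ob',\eps\zeta)$, with $x_0(\Ob',0)=0$. For $d\le2$, the shell
$t\le|z|^2\le t+\eps$ has volume $\lesssim\eps^{d/2}$, uniformly in $t$. The
background contributes $\lesssim\eps$. Hence
$\langle T^2\rangle\lesssim\eps^{d/2}$.

The same bound holds for the terms of $\partial\langle T\rangle$ in which the
derivative acts on $f$, on $G$ or on the background. In the remaining term,
rescale $z$ by $\sqrt\eps$. Dominated convergence gives
\be
\eps^{1-d/2}\,\partial\langle T\rangle\to\int H'\,d\nu,\qquad
\nu(S)=\int d\Ob'\,f\,G\,\partial x\,
\big\langle{\rm vol}\{z:\ |z|^2+\zeta\cdot\nabla x_0\in S\}\big\rangle_\zeta .
\ee
The measure $\nu$ is non-zero, and $\nu([t,t+1])\to0$ as $t\to-\infty$. It is
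therefore not a multiple of Lebesgue measure, and some $H$ makes the limit
non-zero. The information is then $\gtrsim\eps^{d-2}/\eps^{d/2}=\eps^{d/2-2}$.
The limit is linear in the direction, so finitely many statistics $T$ cover all
directions.

For the missing mass, multiply the density $\sqrt y\,\psi^2$ by
$\cos^2\vartheta$ and $\sin^2\vartheta$. Here $\vartheta$ rises linearly from
$0$ at $y=\eps$ to $\pi/2$ at $y=2\eps$. Fisher information for a shift is
subadditive and does not increase under convolution. The first part has weight
$\lesssim\eps^{3/2}$, so after smearing it contributes
$\lesssim\eps^{3/2}/\eps^2$. The second contributes at most
$4\int[(y^{1/4}\psi\sin\vartheta)']^2dy\lesssim\eps^{-1/2}$. \hfill$\Box$

\subsection{$W$ mass measurement}

For two leptonic $W$ decays, $m_\chi=0$ and $E=m/2$. The width alone gives
$\eps\sim\Gamma/m\approx0.026$. Result 3 gives the scaling of the uncertainty
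with $\eps$, but no numerical value.

If one $W$ decays into hadrons, its four-velocity $u$ is measured, and it does
not depend on the overall jet energy scale. One tag then fixes the mass event
by event, for zero width. The other four-velocity $u'$ has components
$u'^+=y\equiv P^+/m-u^+$, ${\bf u}'_T=-{\bf u}_T$ and $u'^-=u^+u^-/y$. The
condition $2u'\cdot\ell=m$ reads
\be
(y+u^+)\Big(y\,\ell^-+\frac{u^+u^-\ell^+}{y}+2\,{\bf u}_T\cdot\vec\ell_T\Big)
=P^+ .
\ee
The left-hand side is strictly convex for $y>0$. There are thus at most two
solutions for $m=P^+/(y+u^+)$.

With two tags the solution is unique: $\tilde m=M^2/(2P\cdot u)$. This is the
beam-energy rescaling used at LEP \cite{lep}, with $M$ as the collision energy.
It allows a numerical comparison with \cite{bcpr}, which is an estimate within
a simple model. For parent masses $m+\delta_1$ (hadronic) and $m+\delta_2$,
\be
\tilde m=m+\Big(1-\frac{2m^2}{M^2}\Big)\delta_1+\frac{2m^2}{M^2}\,\delta_2
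+O(\delta_i^2).
\ee
The weights are positive and add up to one. In the narrow-width approximation,
$\tilde m$ therefore has the Breit--Wigner shape of a single $W$ at every $M$.
Add a Gaussian error $R$ per event. The sample median has asymptotic standard
deviation $1/(2p_0\sqrt N)$, where $p_0$ is the peak density. This equals
\be
\sqrt{\frac{\pi}{2N}}\;\frac{R\,e^{-\varrho^2}}{{\rm erfc}\,\varrho},\qquad
\varrho=\frac{\Gamma}{\sqrt8\,R}.
\ee
The cross section (55.9 fb), acceptance (60\%) and efficiency (30\%) of
\cite{bcpr} give $N\simeq3000$ for 300 fb$^{-1}$. Assume that the hadronic $W$
is reconstructed in these events, and take $\Gamma=2.1$ GeV. The statistical
error is then 0.09 GeV for $R=3$ GeV and 0.13 GeV for $R=5$ GeV, against
0.3 GeV for the threshold scan. The value of $R$ is an input here. Inclusive
measurements of the $W$ mass remain about ten times more precise \cite{cmsw}.

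\section{Conclusion and outlook}

One tagged proton is enough to determine both the parent and the invisible
mass from kinematics alone. This removes the need to observe the threshold with
two protons, which the present roman pots cannot do for light pairs. For exact
momenta the envelope scans converge as $N^{-1}$ with one tag and $N^{-2}$ with
two, and these rates are optimal. The two-tag rate exceeds the limit of any
threshold scan by a factor $N^{4/3}$. For scalars, it exceeds the limit of any
fit to the two endpoint variables by a factor $N$.

With a relative smearing $\eps$, the gain over the threshold scan is at least of
order $\eps^{-1/4}$ for one tag and $\eps^{-1/2}$ for two. We have not computed
the constants in these gains, and our comparison with \cite{hkss} is proved
only for exact momenta. A detector simulation including pile-up and proton
dissociation would be needed to turn them into LHC projections.

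\begin{thebibliography}{99}
\bibitem{bcpr} M.~Boonekamp, J.~Cammin, R.~Peschanski and C.~Royon,
arXiv:0709.2742.
\bibitem{hkss} L.~A.~Harland-Lang, C.~H.~Kom, K.~Sakurai and W.~J.~Stirling,
arXiv:1110.4320.
\bibitem{opal} G.~Abbiendi {\it et al.} [OPAL Collaboration],
Eur.\ Phys.\ J.\ C {\bf 26}, 321 (2003).
\bibitem{xiang} Q.-F.~Xiang, X.-J.~Bi, Q.-S.~Yan, P.-F.~Yin and Z.-H.~Yu,
arXiv:1610.03372.
\bibitem{cheng} H.-C.~Cheng, J.~F.~Gunion, Z.~Han, G.~Marandella and
B.~McElrath, arXiv:0707.0030; H.-C.~Cheng and Z.~Han, arXiv:0810.5178.
\bibitem{hkst} L.~A.~Harland-Lang, C.~H.~Kom, K.~Sakurai and M.~Tonini,
arXiv:1312.5720.
\bibitem{kim} I.-W.~Kim, arXiv:0910.1149; D.~Kim, K.~T.~Matchev and
P.~Shyamsundar, arXiv:1906.02821.
\bibitem{tovey} D.~R.~Tovey, arXiv:0802.2879.
\bibitem{horm} L.~H\"ormander, {\it The Analysis of Linear Partial Differential
Operators III} (Springer, 1985), Appendix C.6.
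\bibitem{pps} CMS and TOTEM Collaborations, JINST {\bf 18}, P09009 (2023).
\bibitem{hkrt} L.~A.~Harland-Lang, V.~A.~Khoze, M.~G.~Ryskin and M.~Tasevsky,
JHEP {\bf 04}, 010 (2019).
\bibitem{tsyb} A.~B.~Tsybakov, {\it Introduction to Nonparametric Estimation}
(Springer, 2009), Chapter 2.
\bibitem{smith} R.~L.~Smith, Biometrika {\bf 81}, 173 (1994);
I.~A.~Ibragimov and R.~Z.~Has'minskii, {\it Statistical Estimation: Asymptotic
Theory} (Springer, 1981).
\bibitem{lep} Z.~Kunszt {\it et al.}, arXiv:hep-ph/9602352.
\bibitem{cmsw} CMS Collaboration, arXiv:2412.13872.
\end{thebibliography}
\end{document}
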